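\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\OM}{\Omega}
\newcommand{\Gam}{\varGamma}
\newcommand{\tta}{\theta}
\newcommand{\sph}{{\mathbf S}^1}
\newcommand{\sphd}{{\mathbf S}^{d-1}}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\renewcommand{\i}{\mathrm i}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Determination of a radiative source from data on an arc]{Global determination of a radiative source in a scattering medium from data on an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

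\begin{abstract}
We study the inverse source problem for the stationary transport equation when the exiting radiation is known on an arbitrarily small open part of the boundary. The attenuation is bounded, the scattering kernel depends on the position and the scattering angle, and neither is assumed small or generic. We prove that the data determine the source in the entire domain whenever the kernel is quasi-analytic in the angle, as the Henyey--Greenstein kernel is. In two dimensions we show that this condition is sharp, and that it can be dropped for complete data, in which case the stability is Lipschitz. The proof combines an estimate that is triangular in the angular Fourier modes with a uniqueness theorem of Beurling.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the determination of a source inside an absorbing and scattering medium from the radiation that leaves through a small part of the boundary. Without scattering, this is the inversion of the attenuated $X$-ray transform from partial data. For a planar domain, Fujiwara, Sadiq and Tamasan \cite{FSTarc} reconstructed the source in the convex hull of the measurement arc. With scattering, it is the basic inverse problem of optical molecular imaging.

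Even for complete data, the published uniqueness results restrict the scattering. Bal and Tamasan \cite{BT} assume that its anisotropic part is small. Stefanov and Uhlmann \cite{SU} prove uniqueness for an open and dense set of coefficients, which does not decide the question for a given medium. On planar domains \cite{FSTfourier} and on simple surfaces \cite{BM}, uniqueness holds for kernels with finitely many angular Fourier modes. For partial data, Hubenthal \cite{Hub} treats generic coefficients and sources supported in the region visible from the detectors. The result closest to ours is in \cite{FSTscat}, where the source is recovered in the convex hull of an arc for kernels with finitely many modes; see \cite{FSTnum} for numerical experiments. The standard kernel of tissue optics, that of Henyey and Greenstein, has infinitely many modes and is not small in practice.

We prove uniqueness for such kernels, in the whole domain, from any arc. We also find the decay of the modes at which this property is lost.

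Let $\OM\subset\BR^d$, $d\geq2$, be a bounded strictly convex domain with $C^1$ boundary $\Gam$ and outer normal $\nu$. Let $\Lambda\subset\Gam$ be nonempty and relatively open, and set
\[
\Gam_\pm=\{(\zeta,\tta)\in\Gam\times\sphd:\ \pm\nu(\zeta)\cdot\tta>0\},\qquad \Lambda_+=\Gam_+\cap(\Lambda\times\sphd).
\]
The sphere carries its probability measure $d\tta$, and $\Gam_+$ the measure $\nu\cdot\tta\,d\zeta\,d\tta$. The radiation generated by a source $f$ solves
\begin{equation}\label{RTE}
\tta\cdot\nabla u+a(x)u=Ku+f(x)\quad\text{in }\OM\times\sphd,\qquad u|_{\Gam_-}=0,
\end{equation}
where
\[
Ku(x,\tta)=\int_{\sphd}k(x,\tta\cdot\tta')u(x,\tta')\,d\tta'.
\]
The coefficients $a$ and $k$ are known, and the data are $u|_{\Lambda_+}$.

By the Funk--Hecke formula, $K$ multiplies the spherical harmonics of degree $n$ by a function $k_n(x)$. For $d=2$ this means that $k(x,\cos\tta)=\sum_{n\in\mathbb Z}k_{|n|}(x)e^{\i n\tta}$. We put
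\[
\kappa_n=\sup_{j\geq n}\norm{k_j}_{L^\infty(\OM)}.
\]
\emph{Throughout, $a\in L^\infty(\OM)$ is real valued and $\kappa_0<\infty$.} Problem \eqref{RTE} is well posed in $L^2$ under the physical conditions $k\geq0$ and $k_0\leq a$, see \cite{ES}. Our uniqueness and stability results apply to any $L^2$ solution, so they do not need these conditions.

The main result, proved in Section \ref{sec:source}, is the following. We use the convention $\log0=-\infty$.

\begin{theorem}\label{main}
Let $d\geq2$, and assume that
\begin{equation}\label{QA}
\sum_{n=1}^\infty\frac{\log\kappa_n}{n^2}=-\infty.
\end{equation}
If $f\in L^2(\OM)$ and $u\in L^2(\OM\times\sphd)$ satisfy \eqref{RTE} and $u|_{\Lambda_+}=0$, then $f=0$ and $u=0$. Thus $u|_{\Lambda_+}$ determines the source in all of $\OM$.
\end{theorem}

The Henyey--Greenstein kernel
\[
k(x,\tta\cdot\tta')=\mu_s(x)\frac{1-\mathsf g(x)^2}{\big(1-2\mathsf g(x)\,\tta\cdot\tta'+\mathsf g(x)^2\big)^{d/2}}
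\]
has $k_n=\mu_s\mathsf g^n$. It satisfies \eqref{QA} for every bounded $\mu_s$ and every $\mathsf g$ with $\norm{\mathsf g}_{L^\infty}<1$. No regularity in $x$ is required.

In the plane, condition \eqref{QA} is sharp, even among physical media.

\begin{theorem}\label{sharp}
Let $d=2$, let $\Lambda$ be an arc with $\ol\Lambda\neq\Gam$, and let $m\geq0$ be an integer. Let $\omega$ be continuous, concave and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\sum_{n\geq1}\omega(n)/n^2<\infty$. Then there are $a\in C_0^\infty(\OM)$, a kernel with
\[
k(x,\cos\tta)\in C_0^m(\OM\times\sph),\qquad 0\leq k\leq a,\qquad \kappa_n\leq Ce^{-\omega(n)},
\]
and a nonzero real valued $f\in C_0^m(\OM)$, for which the solution of \eqref{RTE} vanishes on $\Lambda_+$.
\end{theorem}

For concave $\omega$, therefore, a proper arc determines the source in all planar media with $\kappa_n=O(e^{-\omega(n)})$ if and only if $\sum\omega(n)/n^2=\infty$. In particular, smoothness or Gevrey regularity in the angle is not enough. The source in Theorem \ref{sharp} is supported outside the convex hull of $\Lambda$. We do not decide whether the source is determined inside the convex hull when \eqref{QA} fails.

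For complete data no rate of decay is needed. The hypothesis $\kappa_n\to0$ below holds, for example, when $k=\mu_s(x)p(\tta\cdot\tta')$ with $\mu_s$ bounded and $p(\cos\tta)$ integrable.

\begin{theorem}\label{stab}
Let $d=2$, and let $f\in L^2(\OM)$ and $u\in L^2(\OM\times\sph)$ satisfy \eqref{RTE}. The constants below are independent of $f$, $u$ and $\eps$.

(i) If $\kappa_n\to0$, then
\[
\norm{f}_{H^{-1/2}(\BR^2)}+\norm{u}_{L^2(\OM\times\sph)}\leq C\norm{u}_{L^2(\Gam_+)}.
\]

(ii) Suppose that $a$ extends to a function in $C_0^3(\BR^2)$, and that $\kappa_n=O(e^{-\beta n})$ for some $\beta>0$. If $\norm{f}_{L^2}+\norm{u}_{L^2}\leq1$ and $\norm{u}_{L^2(\Lambda_+)}\leq\eps<1/2$, then
\[
\norm{f}_{H^{-1/2}(\BR^2)}+\norm{u}_{L^2(\OM\times\sph)}\leq C|\log\eps|^{-1/2}.
\]
\end{theorem}

The proof of Theorem \ref{main} has two parts. First, we bound the modes of $u$ of order at least $n$ by the complete data and by the modes of $f+Ku$ of order at least $n+1$, uniformly in $n$. This is a quantitative form of a triangular structure that underlies Bukhgeim's theory of $A$-analytic maps \cite{ABK} and the work of Salo and Uhlmann \cite{SaU}. The scattering can then be absorbed at high angular frequency, in the spirit of the estimates of Paternain and Salo \cite{PS} in negative curvature. The remaining modes are reached by a finite descent, as in \cite{FSTfourier,BM}.

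Second, we show that the data on an arc determine the complete data. Without scattering, analytic continuation was used for this purpose by Hamaker, Smith, Solmon and Wagner \cite{HSSW} for the divergent beam transform, and by Novikov \cite{Nov} for the attenuated transform with limited angles. For Theorem \ref{sharp} we first choose an almost invisible source and then adjust a coefficient, a strategy that goes back to Boman's example for weighted Radon transforms \cite{Bom}.

Section \ref{sec:prelim} recalls the tools and proves the triangular estimate. Section \ref{sec:source} contains the continuation of the data and the proofs of Theorems \ref{main} and \ref{stab}. Theorem \ref{sharp} is proved in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

Coefficients and sources are extended by zero outside $\OM$, and $\norm{\cdot}$ denotes an $L^2$ norm. Let $Da(x,\tta)=\int_0^\infty a(x+t\tta)\,dt$. For $F\in L^2(\OM\times\sphd)$ and $x\in\BR^d$, put
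\begin{align*}
T_aF(x,\tta)&=\int_0^\infty e^{-\int_0^ta(x-s\tta)\,ds}F(x-t\tta,\tta)\,dt,\\
X_aF(x,\tta)&=\int_{-\infty}^\infty e^{-Da(x+t\tta,\tta)}F(x+t\tta,\tta)\,dt,
\end{align*}
and write $X=X_0$. The function $X_aF$ depends only on the oriented line, and we identify the lines that meet $\OM$ with $\Gam_+$. Integration along lines turns \eqref{RTE} into
\begin{equation}\label{integral}
u=T_aF\quad\text{in }\OM\times\sphd,\qquad F=f+Ku,
\end{equation}
and gives $u|_{\Gam_+}=X_aF$.

In the rest of this section $d=2$, and $\ell$ is an upper bound for the diameter of $\OM$. We identify a direction with its angle, and set $\tta^\perp=(-\sin\tta,\cos\tta)$ and $z=x_1+\i x_2$. Then $\tta\cdot\nabla=e^{\i\tta}\del+e^{-\i\tta}\ol\del$, where $\del=\del/\del z$. For $v=\sum_jv_j(x)e^{\i j\tta}$ define
\[
P_nv=\sum_{j\leq n}v_je^{\i j\tta}\quad(n\in\mathbb Z),\qquad Q_nv=\sum_{|j|\geq n}v_je^{\i j\tta}\quad(n\geq0).
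\]
The Radon transform is $Rf(s,\tta)=Xf(s\tta^\perp,\tta)$, and its Fourier transform in $s$ is $\hat f(\sigma\tta^\perp)$. This fact and the Cauchy--Schwarz inequality give
\begin{equation}\label{slice}
\norm{Xf}^2=c\int_{\BR^2}|\hat f(\xi)|^2\frac{d\xi}{|\xi|},\qquad \norm{XF}^2\leq\ell\norm{F}^2,
\end{equation}
with an absolute constant $c>0$.

We use the classical integrating factor
\[
h(x,\tta)=Da(x,\tta)-\tfrac12(I-\i H)Ra(x\cdot\tta^\perp,\tta),
\]
where $Hg(s)=\frac1\pi\,\mathrm{p.v.}\int\frac{g(t)}{s-t}\,dt$ acts in the first variable. For $a\in C_0^\infty(\BR^2)$ the negative Fourier modes of $h$ vanish, see \cite{Nat,Finch} and \cite[Section 3]{FSTarc}.

\begin{lemma}\label{factor}
Let $F\in L^2(\OM\times\sph)$ and $\Phi=e^{-h}F$. Then
\begin{equation}\label{conj}
T_aF=e^hT_0\Phi,\qquad |X\Phi|=e^{Ra/2}|X_aF|.
\end{equation}
Moreover, for all $w\in L^2(\OM\times\sph)$ and $n\in\mathbb Z$,
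\begin{equation}\label{onesided}
\norm{P_n(e^{\pm h}w)}\leq e^{\ell\norm{a}_{L^\infty}}\norm{P_nw}.
\end{equation}
\end{lemma}

\begin{proof}
The function $h-Da$ is constant along lines and has real part $-Ra/2$. This gives \eqref{conj}. The map $a\mapsto h$ is continuous from $L^2(\OM)$ to $L^2(\OM\times\sph)$. By density, $h(x,\cdot)$ lies in the Hardy space $H^2$ of the disc for a.e.\ $x$. Since $|\re h|\leq\ell\norm{a}_{L^\infty}$, the functions $e^{\pm h(x,\cdot)}$ lie in $H^\infty$, with norm at most $e^{\ell\norm{a}_{L^\infty}}$. Hence $P_n(e^{\pm h}w)=P_n(e^{\pm h}P_nw)$, and \eqref{onesided} follows.
\end{proof}

We also need a uniqueness theorem of Beurling, see \cite[Chapter VII, Section B]{Koosis}.

\begin{theorem}[Beurling]\label{beurling}
Let $w\in L^2(\sph)$ satisfy $\sum_{n\geq1}n^{-2}\log\norm{P_{-n}w}=-\infty$. If $w$ vanishes on a set of positive measure, then $w=0$.
\end{theorem}

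The next estimate is the first main ingredient. Its essential features are the shift in the index and a constant that does not depend on $n$.

\begin{prop}\label{triangular}
There is a constant $C_0$, depending only on $\ell$ and on an upper bound for $\norm{a}_{L^\infty}$, such that for all $F\in L^2(\OM\times\sph)$ and all $n\geq0$,
\begin{equation}\label{tri}
\norm{Q_nT_aF}_{L^2(\OM\times\sph)}\leq C_0\big(\norm{Q_{n+1}F}+\norm{X_aF}\big).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\OM\subset\{|x|<\ell\}$. We first show that if $v$ and $\tta\cdot\nabla v$ lie in $L^2(\BR^2\times\sph)$, and $v$ is supported in $|x|\leq3\ell$, then
\begin{equation}\label{compact}
\norm{P_nv}\leq C\norm{P_{n-1}(\tta\cdot\nabla v)},\qquad n\in\mathbb Z,
\end{equation}
with $C=C(\ell)$.

By mollifying in $x$ and then truncating the Fourier series, we may assume that $v$ is a trigonometric polynomial with smooth coefficients supported in $|x|\leq4\ell$. Multiplication by $e^{-\i n\tta}$ reduces \eqref{compact} to $n=0$. Replacing $v$ by $P_0v$ then changes neither side. So let $v=P_0v$ and $\Psi=P_{-1}(\tta\cdot\nabla v)$. Then
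\begin{equation}\label{top}
\tta\cdot\nabla v=\Psi+\del v_{-1}+e^{\i\tta}\del v_0.
\end{equation}
Integration along lines gives $X(\del v_{-1})+e^{\i\tta}X(\del v_0)=-X\Psi$. Under reversal of the line the first term is even and the second is odd, so they are orthogonal. By \eqref{slice},
\[
\int|\xi|\big(|\hat v_0|^2+|\hat v_{-1}|^2\big)\,d\xi\leq C\norm{\Psi}^2.
\]
For functions supported in a fixed disc, the homogeneous and inhomogeneous $H^{1/2}$ norms are equivalent. Hence
\begin{equation}\label{half}
\norm{v_0}_{H^{1/2}}^2+\norm{v_{-1}}_{H^{1/2}}^2\leq C\norm{\Psi}^2.
\end{equation}

Now pair \eqref{top} with $(x\cdot\tta)v$. An integration by parts gives
\[
\re\,\big(\tta\cdot\nabla v,(x\cdot\tta)v\big)_{L^2}=-\tfrac12\norm{v}^2.
\]
Since $x\cdot\tta=\frac12(\ol ze^{\i\tta}+ze^{-\i\tta})$, the modes of $(x\cdot\tta)v$ of order $0$ and $1$ are $\frac12\ol zv_{-1}$ and $\frac12\ol zv_0$. Therefore
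\[
\norm{v}^2\leq8\ell\norm{\Psi}\norm{v}+\sum_{j=-1,0}\big|(\del v_j,\ol zv_j)_{L^2}\big|.
\]
Each term of the sum is at most $\norm{\del v_j}_{H^{-1/2}}\norm{\ol zv_j}_{H^{1/2}}\leq C\norm{v_j}^2_{H^{1/2}}$. Together with \eqref{half}, this proves \eqref{compact}.

For the general case, let $\Phi=e^{-h}F$. Take a smooth $\eta$ with $\eta(t)=0$ for $t\leq\ell$ and $\eta(t)=1$ for $t\geq2\ell$. The function $v=T_0\Phi-\eta(x\cdot\tta)X\Phi$ is supported in $|x|\leq3\ell$, equals $T_0\Phi$ over $\OM$, and satisfies
\[
\tta\cdot\nabla v=\Phi-\eta'(x\cdot\tta)X\Phi.
\]
By \eqref{compact} and Lemma \ref{factor},
\[
\norm{P_{-n}T_aF}_{L^2(\OM\times\sph)}\leq C\norm{P_{-n}v}\leq C\big(\norm{P_{-n-1}F}+\norm{X_aF}\big).
\]
Since $a$ is real, the same estimate for $\ol F$ controls the modes of $T_aF$ of index at least $n$. Adding the two estimates gives \eqref{tri}.
\end{proof}

\section{Global source determination}\label{sec:source}

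We begin with complete data in the plane.

\begin{proof}[Proof of Theorem \ref{stab} (i)]
Let $F$ be as in \eqref{integral}, and let $g=u|_{\Gam_+}$. For $n\geq0$ we have $Q_{n+1}f=0$, and $K$ commutes with $Q_{n+1}$. Hence
\begin{equation}\label{tailF}
\norm{Q_{n+1}F}\leq\kappa_{n+1}\norm{Q_{n+1}u},
\end{equation}
and Proposition \ref{triangular} yields
\begin{equation}\label{recursion}
\norm{Q_nu}\leq C_0\kappa_{n+1}\norm{Q_{n+1}u}+C_0\norm{g},\qquad n\geq0.
\end{equation}
Choose $N$ with $C_0\kappa_{N+1}\leq1/2$. Since $\norm{Q_{N+1}u}\leq\norm{Q_Nu}$, we obtain $\norm{Q_Nu}\leq2C_0\norm{g}$. Applying \eqref{recursion} for $n=N-1,\dots,0$ gives $\norm{u}\leq C\norm{g}$. Finally, integration of \eqref{RTE} along lines gives $Xf=g+X(au-Ku)$, and \eqref{slice} bounds $\norm{f}_{H^{-1/2}}$.
\end{proof}

The second main ingredient continues the data from an arc to the entire boundary. Because $a$ is merely bounded, $X_aF$ need not be smooth. After multiplication by the integrating factor, however, its angular moments along a circle around $\OM$ have rapidly decaying Fourier coefficients of negative index. This is all that Theorem \ref{beurling} requires.

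\begin{theorem}\label{continuation}
Let $d=2$, and let $F\in L^2(\OM\times\sph)$ satisfy
\begin{equation}\label{QAF}
\sum_{n=1}^\infty n^{-2}\log\norm{Q_nF}=-\infty.
\end{equation}
If $X_aF=0$ on $\Lambda_+$, then $X_aF=0$ on $\Gam_+$.
\end{theorem}

\begin{proof}
Fix $\zeta\in\Lambda$. If $p\notin\ol\OM$ is close enough to $\zeta$, then every segment from $\OM$ to $p$ crosses $\Gam$ in $\Lambda$. Otherwise a passage to the limit would give $\zeta'\in\Gam\setminus\Lambda$ with $[\zeta',\zeta]\cap\OM=\emptyset$, contrary to strict convexity. Through such a point $p$ passes a circle that has $\ol\OM$ in its interior. After a translation and a dilation, it is the unit circle.

Let $\Phi=e^{-h}F$ and $v(t,\tta)=T_0\Phi(e^{\i t},\tta)$. Then
\begin{equation}\label{torus}
v(t,\tta)=\begin{cases}X\Phi(e^{\i t},\tta),&\cos(t-\tta)>0,\\0,&\text{otherwise}.\end{cases}
\end{equation}
By \eqref{conj} and the choice of the circle, $v=0$ on $J\times\sph$ for some open interval $J$. It suffices to show that each angular mode $v_m(t)$ vanishes for a.e.\ $t$.

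For $y\in\ol\OM$, viewed as a complex number, let $\vartheta(t,y)=\arg(e^{\i t}-y)$ and $\varrho(t,y)=|e^{\i t}-y|$. Polar coordinates centered at $e^{\i t}$ give
\[
v_m=V(e^{-\i m\tta}\Phi),\qquad V\Psi(t):=\frac1{2\pi}\int_\OM\frac{\Psi(y,\vartheta(t,y))}{\varrho(t,y)}\,dy.
\]
The map $t\mapsto\vartheta(t,y)$ is a diffeomorphism of the circle, with derivative $\re\,(1-ye^{-\i t})^{-1}\geq1/2$. Since $\varrho$ is bounded below, $V$ is bounded from $L^2(\OM\times\sph)$ to $L^2(\sph)$.

Fix $\delta>0$ with $e^{-\delta}>\max_{\ol\OM}|y|$. The formulas
\[
\vartheta=t+\frac{\log(1-ye^{-\i t})-\log(1-\ol ye^{\i t})}{2\i},\qquad \varrho=(1-ye^{-\i t})^{1/2}(1-\ol ye^{\i t})^{1/2}
\]
extend $\vartheta$ and $1/\varrho$ holomorphically to a neighborhood of $|\im t|\leq\delta$. Moreover,
\[
e^{2\i\vartheta}=e^{\i t}\,\frac{e^{\i t}-y}{1-\ol ye^{\i t}},
\]
and the last factor has modulus at most one for $\im t\geq0$. Thus, for some $c_0\geq1$,
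\begin{equation}\label{Imtheta}
\tfrac12\im t\leq\im\vartheta(t,y)\leq c_0\im t,\qquad 0\leq\im t\leq\delta,\quad y\in\ol\OM.
\end{equation}
Consequently the periodic functions
\begin{equation}\label{wmn}
w_{m,n}(t)=\frac1{2\pi}\int_\OM\Phi_n(y)\frac{e^{\i(n-m)\vartheta(t,y)}}{\varrho(t,y)}\,dy
\end{equation}
are holomorphic in this strip. On $\im t=\delta$ they are bounded by $C_me^{-\delta n/2}$ for $n\geq0$, and by $C_me^{c_0\delta|n|}$ for $n<0$.

For $N\geq1$ write
\[
v_m=V(e^{-\i m\tta}P_{-N}\Phi)+\sum_{n>-N}w_{m,n},
\]
with convergence in $L^2$. By \eqref{onesided}, the first term has norm at most $C\norm{Q_NF}$. Moving the contour to $\im t=\delta$ in each $w_{m,n}$ shows that the Fourier coefficient of index $-j$ of the sum is at most $C_me^{c_0\delta N-\delta j}$. Take $N=\lceil j/(2c_0)\rceil$. With $P_{-j}$ now acting in $t$, we obtain
\[
\norm{P_{-j}v_m}\leq C_m\big(\tau_j+e^{-\delta j/2}\big),\qquad \tau_j:=\norm{Q_{\lceil j/(2c_0)\rceil}F}.
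\]

The sequence $\tau_j$ decreases to zero. By \eqref{QAF} and comparison with an integral, $\sum j^{-2}\log\tau_j=-\infty$. We claim that
\begin{equation}\label{diverge}
\sum_{j\geq1}j^{-2}\log\big(\tau_j+e^{-\delta j/2}\big)=-\infty.
\end{equation}
This is clear if $\tau_j\geq e^{-\delta j/2}$ for all large $j$. Otherwise there are arbitrarily large $j$ such that $\tau_l+e^{-\delta l/2}\leq2e^{-\delta j/2}$ for all $l\geq j$. For these $j$, the tail of the series from $j$ on is at most $-\delta/2+o(1)$. The terms are eventually negative, so \eqref{diverge} holds in this case as well.

Since $v_m$ vanishes on $J$, Theorem \ref{beurling} gives $v_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=f+Ku$, and note that \eqref{QA} implies $\kappa_n\to0$. If $d=2$, then \eqref{tailF} and \eqref{QA} give \eqref{QAF}. Theorem \ref{continuation} yields $u|_{\Gam_+}=0$, and Theorem \ref{stab} (i) yields $u=0$ and $f=0$.

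For $d\geq3$ we restrict to affine two dimensional planes $\Pi$. Given $w\in L^2(\OM\times\sphd)$, let $w^\Pi$ be its restriction to points in $\Pi\cap\OM$ and directions parallel to $\Pi$. It is square integrable for a.e.\ $\Pi$. Put
\[
\mathcal N_n(w)^2=\int\norm{Q_nw^\Pi}^2\,d\Pi,
\]
where the invariant measure $d\Pi$ is normalized so that $\mathcal N_0(w)=\norm{w}$. By Fubini's theorem, $\mathcal N_n(w)^2=\int_\OM q_n(w(x,\cdot))\,dx$, where $q_n(\phi)$ is the mean of $\norm{Q_n(\phi|_\gamma)}^2$ over all great circles $\gamma$.

The Hermitian form $q_n$ on $L^2(\sphd)$ is bounded and $O(d)$-invariant. By Schur's lemma,
\[
q_n(\phi)=\sum_{l\geq0}c_{l,n}\norm{\phi_l}^2,\qquad c_{l,n}\geq0,
\]
where $\phi_l$ is the component of degree $l$. A spherical harmonic of degree $l$ restricts to a trigonometric polynomial of degree at most $l$, so $c_{l,n}=0$ for $l<n$. It follows that
\begin{equation}\label{tailN}
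\mathcal N_n(F)\leq\kappa_n\,\mathcal N_n(u)\leq\kappa_n\norm{u},\qquad n\geq1.
\end{equation}
Hence $\sum_{\kappa_n>0}(n\kappa_n)^{-2}\norm{Q_nF^\Pi}^2$ is integrable in $\Pi$. For a.e.\ $\Pi$ we thus have $\norm{Q_nF^\Pi}\leq C_\Pi\,n\kappa_n$ for all $n\geq1$, and $F^\Pi$ satisfies \eqref{QAF}.

The operators $T_a$ and $X_a$ act along lines, so they commute with the restriction. By Theorem \ref{continuation}, $X_aF^\Pi=0$ for a.e.\ plane $\Pi$ that meets both $\OM$ and $\Lambda$. Planes that meet $\OM$ are transversal to $\Gam$. So, for each line that meets $\OM$, the planes that contain it and meet $\Lambda$ form a nonempty open set. Fubini's theorem gives $X_aF=0$ on $\Gam_+$.

Now apply Proposition \ref{triangular} in each plane, integrate, and use \eqref{tailN}. This gives
\[
\mathcal N_n(u)\leq C_0\kappa_{n+1}\,\mathcal N_{n+1}(u),\qquad n\geq0.
\]
Since $\mathcal N_{n+1}\leq\mathcal N_n$ and $\kappa_n\to0$, we have $\mathcal N_n(u)=0$ for large $n$, and then for all $n$ by descent. Thus $u=0$, and $f=0$ by \eqref{RTE}.
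\end{proof}

\begin{proof}[Proof of Theorem \ref{stab} (ii)]
We keep the notation of the proof of Theorem \ref{continuation}, but define $h$ from a real $C_0^3$ extension of $a$. This leaves $u$ unchanged in $\OM$ and multiplies $X_aF$ by a factor bounded above and below. Hence $\norm{v}$ is comparable to $\norm{u}_{L^2(\Gam_+)}$, and $\norm{v}_{L^2(J\times\sph)}\leq C\eps$. By part (i), it suffices to estimate $\norm{v}$.

The function $h$ is of class $C^2$, and $F$ is bounded in $L^2(\OM;H^2(\sph))$, where $H^2$ now denotes the Sobolev space. So $\Phi$ is bounded in the same space. Using also \eqref{onesided} and \eqref{tailF}, we get
\begin{equation}\label{Phin}
\sum_{n\in\mathbb Z}(1+|n|)^{1/2}\norm{\Phi_n}\leq C,\qquad \norm{\Phi_{-n}}\leq Ce^{-\beta n}\quad(n\geq0).
\end{equation}
The Radon transform is bounded from $L^2(\OM)$ to $H^{1/2}(\BR\times\sph)$, see \cite[Section II.5]{Nat}. Thus $X\Phi=\sum_ne^{\i n\tta}R\Phi_n$ is bounded in $H^{1/2}$. It vanishes near the lines tangent to the unit circle, so \eqref{torus} gives $\norm{v}_{H^{1/2}(\sph\times\sph)}\leq C$.

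Decrease $\delta$ so that $c_0\delta\leq\beta/2$. By \eqref{Imtheta}, \eqref{wmn} and \eqref{Phin}, the series $v_m=\sum_nw_{m,n}$ converges uniformly on $0\leq\im t\leq\delta$, and $|v_m|\leq Ce^{\beta|m|}$ there. By Chebyshev's inequality, $|v_m|\leq C\eps$ on a subset of $J$ of measure $|J|/2$. The two constants theorem gives
\[
|v_m(t)|\leq Ce^{\beta|m|}\eps^\gamma,\qquad \im t=\delta/2,
\]
with $\gamma>0$ independent of $m$. The Fourier coefficient of $v$ of index $(j,m)$ is therefore at most $Ce^{\delta|j|+\beta|m|}\eps^\gamma$. We use this for $|j|+|m|\leq M$, and the $H^{1/2}$ bound for the other coefficients, to get
\[
\norm{v}\leq Ce^{cM}\eps^\gamma+CM^{-1/2}.
\]
The choice $M=\gamma|\log\eps|/(2c)$ completes the proof.
\end{proof}

\subsection*{Reconstruction procedure}
In the setting of Theorem \ref{stab} (ii), the proofs give the following steps. By Proposition \ref{triangular}, the map $(Q_{n+1}F,X_aF)\mapsto Q_nT_aF$ is well defined. It extends to an operator $\mathcal B_n$ on $L^2(\OM\times\sph)\oplus L^2(\Gam_+)$ of norm at most $\sqrt2\,C_0$, which does not depend on $k$.
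\begin{enumerate}
\item From $u|_{\Lambda_+}$ and $a$, compute the moments $v_m$ on $J$.
\item Continue each $v_m$ analytically to $0<\im t<\delta$. The boundary values on the real axis give $g=u|_{\Gam_+}$.
\item Fix $N$ with $C_0\kappa_{N+1}\leq1/2$, and find $Q_Nu$ as the fixed point of the contraction $w\mapsto\mathcal B_N(KQ_{N+1}w,g)$.
\item Compute $Q_nu=\mathcal B_n(KQ_{n+1}u,g)$ for $n=N-1,\dots,0$.
\item Recover $f=\ol\del u_1+\del u_{-1}+(a-k_0)u_0$.
\end{enumerate}
For complete data, steps (3)--(5) apply whenever $\kappa_n\to0$.

\section{A source invisible from the arc}\label{sec:example}

In this section we prove Theorem \ref{sharp}. We place two small sources behind two strong absorbers, so that only a weak and very smooth field leaks toward $\Lambda$. Each source also lights, from the side, a scattering screen in front of the other absorber. We choose the kernel in the screens so that the scattered light cancels the leak exactly. This requires dividing by the Fourier modes of the field on the screens. To bound these modes from below, we make the sources singular in the sideways directions only.

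\subsection*{Reduction and notation}
Choose the origin in $\OM$, beyond the chord of $\Lambda$, and axes such that $\ol\Lambda\subset\{x_2>0\}$. For $0<\alpha<\pi/20$ write
\[
I_j=[j\alpha,\pi-j\alpha].
\]
For small $\alpha$, all rays from a small disc about the origin to $\Lambda$ have directions in $I_6$. It suffices to construct compactly supported $a,k,f$ in the plane, and $u=T_a(f+Ku)$, such that
\begin{equation}\label{goal}
X_a(f+Ku)(x,\tta)=0\quad\text{for all }x\in\BR^2,\ \tta\in I_6.
\end{equation}
Indeed, for large $\lambda$ the functions $\lambda a(\lambda x)$, $\lambda k(\lambda x,\cdot)$ and $\lambda f(\lambda x)$ are supported in that disc, and the corresponding solution $u(\lambda x,\tta)$ vanishes on $\Lambda_+$.

Put $N=m+3$, $\br{t}=1+|t|$ and $\varpi(t)=\omega(|t|)+|t|^{1/2}$. The weight $\varpi$ is subadditive and is $o(|t|)$ at infinity, and $\varpi(ct)\geq c\varpi(t)$ for $0<c\leq1$. Since $\sum\varpi(n)/n^2<\infty$, the following holds \cite[Sections 1.3--1.4]{Bj}. For any compact set in a Euclidean space and any neighborhood of it, there is a smooth $\chi$ with $0\leq\chi\leq1$, equal to one on the set and compactly supported in the neighborhood, such that
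\begin{equation}\label{cutoff}
|\hat\chi(\xi)|\leq C_Le^{-L\varpi(|\xi|)}\quad\text{for every }L>0.
\end{equation}
We call such functions \emph{admissible cutoffs}. This is where the convergence of $\sum\omega(n)/n^2$ is essential.

\subsection*{The sources}
There is a real even function $\phi\in C^m(\BR^2)$, supported in the unit disc, such that
\begin{align}
|\del^\beta\hat\phi(\xi)|&\leq C_\beta\br{\xi}^{-N-|\beta|}&&\text{for all }\beta,\label{symbol}\\
\hat\phi(\sigma\tta^\perp)&\geq c\br{\sigma}^{-N}&&\text{for }\sigma\in\BR,\ |\tta|\leq\alpha,\label{elliptic}\\
|\hat\phi(\sigma\tta^\perp)|&\leq C_Le^{-L\varpi(\sigma)}&&\text{for }\sigma\in\BR,\ \tta\in I_3,\ L>0.\label{dark}
\end{align}
To construct it, take a smooth even $b\geq0$ that equals one on the double cone $\{\sigma\tta^\perp:|\tta|\leq\alpha\}$. For $|\xi|\geq1$, let $b$ be homogeneous of degree zero and supported in $\{\sigma\tta^\perp:|\tta|\leq2\alpha\}$. Let $\chi\neq0$ be an even admissible cutoff supported in $|x|<1/2$, and define
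\[
\hat\phi=\hat\chi^2*\big((1+|\xi|^2)^{-N/2}b\big).
\]
Then $\phi$ is supported in the support of $\chi*\chi$. Convolution with a Schwartz function preserves symbol estimates, which gives \eqref{symbol}, and hence $\phi\in C^{N-3}$. The bound \eqref{elliptic} holds because $\hat\chi^2\geq0$, $\hat\chi(0)>0$, and $b$ is uniformly continuous. For $\tta\in I_3$, the distance from $\sigma\tta^\perp$ to the support of $b$ is at least $c|\sigma|-1$, so \eqref{cutoff} gives \eqref{dark}.

Let $p_\pm=(\pm1,0)$. For small $\eps>0$ set
\[
f_\pm(x)=\eps^{-2}\phi\big((x-p_\pm)/\eps\big),\qquad f^0=f_++f_-.
\]
The function $f_\pm$ is supported in the closed disc $D_\pm$ of radius $\eps$ about $p_\pm$.

\subsection*{The absorbers and the screens}
Let $V_j^\pm=\{p_\pm+t\tta:t\geq0,\ \tta\in I_j\}$. Fix $\delta>0$ so small that $V_2^\pm\cap\{x_2\leq3\delta\}$ lies within distance $\alpha/2$ of $p_\pm$. The screens are
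\[
S_\pm=V_4^\pm\cap\{\delta\leq x_2\leq2\delta\},\qquad S=S_+\cup S_-.
\]
For $x\in S_\pm$, let $r(x)$ and $\varphi(x)$ be the polar coordinates of $x-p_\mp$. Then $r>3/2$, and $\varphi$ is within $\alpha$ of $0$ or of $\pi$.

Let $\psi_2$ be an admissible cutoff supported in $I_2$ and equal to one on $I_3$. Choose smooth $b_0,b_1\geq0$ such that $b_0$ is supported in $(0,\delta/4)$ and has integral one, while $b_1$ is supported in $(\delta/2,3\delta)$ and equals one on $[\delta,2\delta]$. For a large integer $A$, put
\[
a=Aa_0+a_1,\qquad a_j(x)=b_j(x_2)\sum_\pm\psi_2\big(\arg(x-p_\pm)\big).
\]
Then $a\in C_0^\infty(\BR^2)$, $a\geq0$, and $a=1$ on $S$. For small $\eps$ we have $a=0$ on $\{x_2\leq\eps\}$, and the following hold.
\begin{itemize}
\item[(G1)] Segments from $D_\mp$ to $S_\pm$ miss the support of $a_0$.
\item[(G2)] Segments from $D_\pm$ to $S_\pm$ have directions in a fixed compact set $I'$ in the interior of $I_3$. Along them $a=Ab_0(x_2)+b_1(x_2)$.
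\item[(G3)] Rays from $D_\pm$ with directions in $I_5$ cross the strip $\{\delta\leq x_2\leq2\delta\}$ in the interior of $V_4^\pm$.
\end{itemize}
By compactness it is enough to consider $\eps=0$, where (G2) and (G3) follow from the strict inclusions between the intervals $I_j$. For (G1), a segment from $p_\mp$ to $S_\pm$ meets $V_2^\mp$ only at the vertex, and its points within distance $\alpha/2$ of $p_\p m$\unskip{} have height greater than $\delta/2$.

Let $u^0=T_af^0$. On $S_\pm\times\sph$ we write $u^0=u^{\rm ref}+u^{\rm leak}$, where
\[
u^{\rm ref}=T_af_\mp,\qquad u^{\rm leak}=T_af_\pm.
\]

\subsection*{Estimates on the screens}
For $w\in C^N(S)$ and $n\in\mathbb Z$, consider the submultiplicative norm
\[
|w|_n=\sum_{|\beta|\leq N}\frac{\sup_S|\del^\beta w|}{\beta!\,\br{n}^{|\beta|}}.
\]
Let $Y$ be the Banach space of real functions $F$ on $S\times\sph$ with
\[
\norm{F}_Y=\sum_{n\in\mathbb Z}e^{\varpi(n)}|F_n|_n<\infty.
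\]
It embeds in $C^N(S\times\sph)$. Let $Y_0$ be the closed subspace of those $F$ whose $x$-derivatives of order at most $N$ vanish on $\del S$. We extend elements of $Y_0$ by zero.

Let $\mathcal A$ be the Banach algebra of functions on $\sph$ with the norm $\sum_j\br{j}^Ne^{\varpi(j)}|w_j|$. It contains the admissible cutoffs supported in $(0,\pi)$. Since $|\cdot|_{n+j}\leq\br{j}^N|\cdot|_n$, each real $w\in\mathcal A$ is a multiplier of $Y$ of norm at most $\norm{w}_{\mathcal A}$.

Since $|e^{\pm\i n\varphi}|_n\leq C$, the reflection
\[
\mathcal JF(x,\tta)=F(x,2\varphi(x)-\tta),\qquad (\mathcal JF)_n=e^{-2\i n\varphi}F_{-n},
\]
is bounded on $Y$. Integration by parts in $\tta$ gives
\begin{equation}\label{CN}
|v_n|_n\leq C\br{n}^{-N}\norm{v}_{C^N(S\times\sph)}.
\end{equation}
Segments with both ends in $S$ miss the support of $a_0$. Hence
\begin{equation}\label{TY}
\norm{T_aF}_{C^N(S\times\sph)}\leq C\norm{F}_Y,\qquad F\in Y_0.
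\end{equation}
All these constants are independent of $\eps$ and $A$.

\begin{lemma}\label{leak}
For each fixed small $\eps$, $\norm{u^{\rm leak}}_Y\to0$ as $A\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi_3$ be an admissible cutoff supported in $I_3$ and equal to one on $I'$. Put $q=\psi_2\sin\tta+1-\psi_2$ and $B(x_2)=\int_0^{x_2}b_1$. By (G2),
\[
u^{\rm leak}=e^{-A/q}\,e^{-B(x_2)/q}\,\psi_3\,Xf_\pm\quad\text{on }S_\pm\times\sph.
\]
The weight of $\mathcal A$ is subexponential, so its maximal ideal space is $\sph$. Since $q\in\mathcal A$ and $0<q\leq1$, we have $1/q\in\mathcal A$, and $e^{-1/q}$ has spectral radius at most $e^{-1}$. Thus $e^{-A/q}\to0$ in $\mathcal A$. The power series of $e^{-B(x_2)/q}$ shows that it is a bounded multiplier of $Y$. It remains to prove that $\psi_3Xf_\pm\in Y$.

We have $Xf_\pm=\frac1{2\pi}\int Z_\sigma\,d\sigma$, where
\[
Z_\sigma(x,\tta)=e^{\i\sigma x\cdot\tta^\perp}\hat f_\pm(\sigma\tta^\perp)=\int f_\pm(y)e^{\i\sigma(x-y)\cdot\tta^\perp}\,dy.
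\]
Let $x\in S$ and $|\beta|\leq N$. The function $\del_x^\beta Z_\sigma$ is entire in $\tta$. It is $O(\br{\sigma}^N)$ for real $\tta$, and $O(e^{c|\sigma|})$ for $|\im\tta|\leq1$. So its $j$-th Fourier coefficient is at most $C\min(\br{\sigma}^N,e^{c|\sigma|-|j|})$.

If $|n|\geq4c|\sigma|$, we convolve these coefficients with those of $\psi_3$, and split the sum at $|j|=|n|/2$. This gives $|(\psi_3\del_x^\beta Z_\sigma)_n|\leq C_Le^{-L\varpi(n)}$ for every $L$. If $|n|<4c|\sigma|$, then \eqref{dark} bounds the same coefficient by $C_Le^{-L\varpi(\sigma)}$ for every $L$. In both cases it is at most $Ce^{-2\varpi(n)-\varpi(\sigma)}$. Integration in $\sigma$ completes the proof.
\end{proof}

\begin{lemma}\label{ref}
There are smooth functions $\rho_n$ on $S$ such that $e^{\i n\varphi}\rho_n$ is positive and even in $n$, and
\[
|1/\rho_n|_n\leq C\br{n}^N,\qquad |u^{\rm ref}_n/\rho_n-1|_n\leq C\eps,\qquad n\in\mathbb Z.
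\]
The constant $C$ is independent of $n$, $A$ and small $\eps$.
\end{lemma}

\begin{proof}
Let $E(x,\tta)=\exp\big(-\int_0^\infty a_1(x-t\tta)\,dt\big)$. This smooth positive function does not depend on $\eps$ or $A$. Write $\tta=\varphi+\eps\tau$ and $\varrho=r\sin(\eps\tau)/(\eps\tau)$. The field $u^{\rm ref}(x,\cdot)$ is supported in $|\tau|\leq1$, and by (G1),
\[
u^{\rm ref}(x,\tta)=\eps^{-1}E(x,\tta)R\phi(-\varrho\tau,\tta),\qquad |\tau|\leq2.
\]
Take $\chi_0\in C_0^\infty(-2,2)$ equal to one on $[-1,1]$. Fourier inversion of $R\phi$ and the evenness of $\hat\phi$ give $e^{\i n\varphi}u_n^{\rm ref}(x)=W(\eps,x,\eps n)$, where
\[
W(\eps,x,t)=\frac1{4\pi^2}\iint e^{\i(\sigma-t)\tau}\,\frac{\chi_0(\tau)E(x,\tta)}{\varrho}\,\hat\phi\Big(\frac{\sigma\tta^\perp}{\varrho}\Big)\,d\tau\,d\sigma.
\]
The amplitude is smooth up to $\eps=0$. By \eqref{symbol}, it is $O(\br{\sigma}^{-N})$ together with all its derivatives in $(\eps,x,\tau)$. Integrating by parts in $\tau$, we bound $W$ and each of its derivatives in $(\eps,x)$ by
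\[
C\int\br{\sigma-t}^{-N-2}\br{\sigma}^{-N}\,d\sigma\leq C\br{t}^{-N}.
\]
At $\eps=0$, the cutoff $\chi_0$ equals one on the support of $R\phi(-r\tau,\varphi)$. So, by \eqref{elliptic},
\[
W(0,x,t)=\frac{E(x,\varphi)}{2\pi r}\,\hat\phi\Big(\frac{t\varphi^\perp}{r}\Big)\geq c\br{t}^{-N},
\]
and this function is even in $t$. Set $\rho_n=e^{-\i n\varphi}W(0,x,\eps n)$. The first estimate follows from the quotient rule, and the second from the quotient rule and the mean value theorem in $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\psi$ be an admissible cutoff supported in $I_5$ and equal to one on $I_6$. Let $\eta(x_2)$ pass smoothly from $0$ to $1$, with $\eta'$ supported in $(\delta,2\delta)$, and put
\[
F^0=-\psi(\tta)\sin\tta\;\eta'(x_2)\,u^0.
\]
By (G3), $F^0$ is supported over the interior of $S$, and $u^0$ may be replaced by $u^{\rm leak}$ in its definition. So $F^0\in Y_0$ and $\norm{F^0}_Y\leq C\norm{u^{\rm leak}}_Y$. For $\tta\in I_6$,
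\[
f^0+F^0=(\tta\cdot\nabla+a)\big((1-\eta)u^0\big),
\]
and $(1-\eta)u^0$ has compact support on every line of direction $\tta$. Hence
\begin{equation}\label{cancel}
X_a(f^0+F^0)=0\quad\text{for }\tta\in I_6.
\end{equation}

We seek $F\in Y_0$ that agrees with $F^0$ for $\tta\in I_6$ and is produced by scattering from the field $u=u^0+T_aF$. For each small $\eps$, use Lemma \ref{leak} to choose $A$ with $\norm{u^{\rm leak}}_Y\leq\eps^2$. On the ball $\mathcal U=\{F\in Y_0:\norm{F}_Y\leq\eps\}$, define
\[
\mu_n(F)=\frac{(u^0+T_aF)_n}{\rho_n}-1.
\]
By Lemma \ref{ref}, \eqref{CN} and \eqref{TY},
\[
|\mu_n(F)|_n\leq C\eps,\qquad |\mu_n(F)-\mu_n(F')|_n\leq C\norm{F-F'}_Y,
\]
with $C$ independent of $n$ and $\eps$. Also $\mu_{-n}=\ol{\mu_n}$. For small $\eps$, the formula
\[
\mathcal M(F)=\sum_n\frac{\mu_n(F)}{1+\mu_n(F)}F_ne^{\i n\tta}
\]
therefore defines a map $\mathcal U\to Y_0$ with $\mathcal M(0)=0$ and Lipschitz constant at most $C\eps$. Since $\norm{F^0}_Y\leq C\eps^2$, the contraction principle gives, for small $\eps$, a solution $F\in\mathcal U$ of
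\begin{equation}\label{fixed}
F=\mathcal M(F)+(I+\mathcal J)\big(F^0-\psi\mathcal M(F)\big).
\end{equation}

For $\tta\in I_6$ we have $\psi(\tta)=1$ and $\psi(2\varphi-\tta)=0$. So \eqref{fixed} gives $F=F^0$ for these directions, and by \eqref{cancel},
\begin{equation}\label{cancel2}
X_a(f^0+F)=0\quad\text{for }\tta\in I_6.
\end{equation}

Let $u=T_a(f^0+F)$ and $G=F-\mathcal M(F)$. By \eqref{fixed}, $\mathcal JG=G$, that is, $e^{\i n\varphi}G_n$ is even in $n$. Define
\[
\tilde k_n=\frac{G_n}{\rho_n}=\frac{F_n}{(1+\mu_n)\rho_n}=\frac{F_n}{u_n}\quad\text{on }S,
\]
and $\tilde k_n=0$ elsewhere. Then $\tilde k_n=\tilde k_{-n}=\ol{\tilde k_n}$. Thus $\tilde k(x,\cos\tta)=\sum_n\tilde k_n(x)e^{\i n\tta}$ is a real kernel that depends only on $x$ and the scattering angle, and its operator satisfies $\tilde Ku=F$. By Lemma \ref{ref},
\[
\sum_n\br{n}^Ne^{\omega(|n|)}|\tilde k_n|_n\leq C\norm{G}_Y\leq C\eps.
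\]
Hence $\tilde k(x,\cos\tta)$ is of class $C^N$, its modes have the required decay, and $|\tilde k|\leq1/2$ for small $\eps$.

Finally, set
\[
k=\tilde k+\tfrac12a,\qquad f=f^0-\tfrac12au_0,
\]
where $u_0$ is the angular mean of $u$. Since $a=1$ on $S$, we have $0\leq k\leq a$. The source $f$ is real, compactly supported and of class $C^m$. It is not zero, because $a$ vanishes on the support of $f^0$. By construction $f+Ku=f^0+F$, so $u=T_a(f+Ku)$, and \eqref{cancel2} is \eqref{goal}.
\end{proof}

\end{document}
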